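\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\define}{\textbf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Topological Tverberg partitions into three parts]{Counting topological Tverberg partitions into three parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological Sierksma conjecture for three parts predicts that a continuous map from the $(2d+2)$-simplex to $\R^d$ has at least $2^d$ Tverberg partitions. We prove this for $d = 2$ and $d = 3$. In every dimension $d \ge 2$ we obtain at least $4(3/2)^{d-2}$ partitions, which is $64/27$ times the bound of Vu\'ci\'c and \v{Z}ivaljevi\'c, and we give stronger bounds for $4 \le d \le 8$. The proofs convert congruences between equivariant degrees into statements about quadratic forms over $\F_3$. An example built from the extended Hamming code shows that these congruences alone cannot settle the case $d = 4$, which we leave open.
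\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Tverberg \cite{Tve}, any $(d+1)(r-1)+1$ points in $\R^d$ can be divided into $r$ parts whose convex hulls have a common point. Sierksma \cite{Sie} conjectured in 1979 that this can always be done in at least
\[
((r-1)!)^d
\]
ways. When $r$ is prime, B\'ar\'any, Shlosman and Sz\H{u}cs \cite{BSS} extended Tverberg's theorem from affine maps of a simplex to continuous ones. The corresponding extension of Sierksma's conjecture was studied by Sch\"oneborn and Ziegler \cite{SZ}. Exponential lower bounds for continuous maps were proved by Vu\'ci\'c and \v{Z}ivaljevi\'c \cite{VZ} when $r$ is prime, and by Hell \cite{HelPrime} when $r$ is a prime power. Further bounds may be found in \cite{HelBirch, HelConstraints} and in the recent papers \cite{BB, Asy}.

We consider the first non-trivial number of parts, $r = 3$. Let $\Delta^{2d+2}$ be the simplex with $2d+3$ vertices, and let $f: \Delta^{2d+2} \to \R^d$ be continuous. A \emph{Tverberg partition} of $f$ is an unordered partition of the vertex set into three non-empty parts, such that the images of the three faces spanned by the parts have a common point. If $T(f)$ denotes the number of Tverberg partitions, then the conjecture and the theorem of \cite{VZ} read
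\[
T(f) \ge 2^d \qquad \textrm{and} \qquad T(f) \ge \tfrac{1}{2} \left( \tfrac{3}{2} \right)^{d+1}
\]
respectively. For \emph{affine} maps, the conjecture was proved by Hell \cite{HelConstraints} when $d = 2$, and Sober\'on \cite{Sob} has given an elementary proof. The affine case $d = 3$ is treated in a recent preprint of Na \cite{Na}. We do not know of an earlier proof for continuous maps in any dimension $d \ge 2$.

In Theorem~\ref{t:main}, we prove the conjecture for all continuous maps when $d = 2$ and $d = 3$, and we show that
\begin{equation}\label{e:general}
T(f) \ge 4 \left( \tfrac{3}{2} \right)^{d-2} \quad \textrm{for all } d \ge 2.
\end{equation}
Our arguments in dimensions two and three apply to a class of combinatorial objects that is closed under an operation lowering the dimension. For this reason they have consequences in higher dimensions, which appear to be new for affine maps as well. The first few bounds are as follows.

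\medskip
\begin{center}
\begin{tabular}{ l | c c c c c c c }
$d$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ \\ \hline
bound of \cite{VZ} & $2$ & $3$ & $4$ & $6$ & $9$ & $13$ & $20$ \\
Theorem~\ref{t:main} & $4$ & $8$ & $11$ & $16$ & $23$ & $33$ & $48$ \\
conjectured bound & $4$ & $8$ & $16$ & $32$ & $64$ & $128$ & $256$
\end{tabular}
\end{center}
\medskip

The topological input is that of \cite{VZ}: the space of ordered partitions contains many spheres on which $\Z/3$ acts freely, and each of them detects a Tverberg partition. Instead of recording only that a partition is detected, we keep the degree of the resulting equivariant map modulo $3$. These degrees turn out to be the moments of a single $\F_3$-valued weight function on the Tverberg partitions (Proposition~\ref{p:topology}). The moments of order two define a quadratic form, and we bound the number of partitions by examining its rank and discriminant (Theorems~\ref{t:three} and~\ref{t:four}).

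We do not prove the conjecture for any $d \ge 4$, and \eqref{e:general} does not improve the base $3/2$. In Section~\ref{s:limit}, we show that our moment conditions have a solution corresponding to only $15$ partitions when $d = 4$, so a proof in that dimension will need more information.

\medskip
\noindent
{\it Notation and conventions.}
We write $[N] = \{1, \ldots, N\}$ and $\omega = e^{2\pi i/3}$. Products of $\F_3$-valued functions are taken pointwise, so $Y^3 = Y$ for every such function $Y$. The three \emph{level sets} of $Y$ are its fibers, some of which may be empty, and $\one$ denotes the constant function $1$. Since $1$ is the only non-zero square in $\F_3$, all bases of a non-degenerate quadratic space over $\F_3$ have the same Gram determinant, called the \emph{discriminant}. If $u$ is a non-zero isotropic vector in such a space, then $u^\perp/\langle u \rangle$ is non-degenerate with the opposite discriminant.


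\section{Moment systems}\label{s:systems}

In this section, we define the objects that will replace continuous maps, and we establish two of their basic properties.

\begin{definition}\label{d:system}
A \define{system of order $n$} consists of a finite set $Z$, a weight function $c: Z \to \{\pm 1\} \subseteq \F_3$, and functions $X_1, \ldots, X_{2n+1}: Z \to \F_3$, subject to the following condition. Write $Y_{ij} = X_i - X_j$. Then for all distinct indices $i_1, j_1, \ldots, i_k, j_k$, the \define{moment}
\[
\sum_{z \in Z} c(z) \, Y_{i_1 j_1}(z) \cdots Y_{i_k j_k}(z) \in \F_3
\]
is zero if $0 \le k < n$, and is non-zero if $k = n$.

The system is \define{symmetric} if $Z$ has a fixed-point-free involution $\iota$ such that $c \circ \iota = (-1)^n c$ and $X_i \circ \iota = -X_i$ for all $i$. We write $m(n)$ for the least size $|Z|$ of a system of order $n$, and $t(n)$ for the least number $|Z|/2$ of $\iota$-orbits in a symmetric system of order $n$.
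\end{definition}

Clearly $2t(n) \ge m(n)$ and $m(0) = 1$. We may always replace $c$ by $-c$.

\begin{lemma}\label{l:contract}
Consider a system of order $n \ge 1$, two distinct indices $i, j$, and an element $\kappa \in \F_3$. The set $\{ z \in Z \mid Y_{ij}(z) \ne \kappa \}$, with weight function $c \cdot (Y_{ij} - \kappa)$ and the functions $X_l$ for $l \ne i,j$, is a system of order $n-1$. It is symmetric if the original system is symmetric and $\kappa = 0$.
\end{lemma}
\begin{proof}
A new moment with $k$ factors equals an old moment with $k+1$ factors, minus $\kappa$ times an old moment with $k$ factors. For $k \le n-1$ the second term vanishes, and the first is non-zero exactly when $k = n-1$. The last statement holds because $Y_{ij} \circ \iota = -Y_{ij}$.
\end{proof}

\begin{corollary}\label{c:recursion}
Let $n \ge 1$ and $N = 2n+1$. In a system of order $n$, every level set of every $Y_{ij}$ with $i \ne j$ has at most $|Z| - m(n-1)$ elements. Moreover,
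\[
m(n) \ge \tfrac{3}{2} \, m(n-1), \qquad \left\lfloor \frac{N^2}{3} \right\rfloor t(n) \ge \binom{N}{2} \, t(n-1).
\]
\end{corollary}
\begin{proof}
The first statement is immediate from Lemma~\ref{l:contract}. It implies the bound on $m(n)$, since some level set has at least $|Z|/3$ elements.

In a symmetric system, each of the $\binom{N}{2}$ functions $Y_{ij}$ with $i < j$ is non-zero on at least $t(n-1)$ orbits. At a fixed point $z$, the pairs with $X_i(z) \ne X_j(z)$ are the edges of a tripartite graph on $[N]$, so there are at most $\lfloor N^2/3 \rfloor$ of them. Double counting gives the bound on $t(n)$.
\end{proof}

\begin{example}\label{e:two}
The corollary gives $m(1) \ge 2$ and $m(2) \ge 3$. Suppose that a system of order $2$ has three elements. Then every $Y_{ij}$ is a bijection onto $\F_3$. Each of $Y_{12}, Y_{13}, Y_{14}$ therefore differs from $Y_{12}$ or $-Y_{12}$ by a constant, and two of the three signs agree. This makes one of $Y_{23}, Y_{24}, Y_{34}$ constant, a contradiction. Hence $m(2) \ge 4$.
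\end{example}

When $n \ge 3$, the moments with two factors vanish. We will exploit this through the following lemma.

\begin{lemma}\label{l:gram}
Let $B$ be a symmetric bilinear form on a vector space over $\F_3$. Let $X_1, \ldots, X_N$ be vectors, with $N \ge 4$, whose differences satisfy $B(Y_{ij}, Y_{kl}) = 0$ for all distinct $i,j,k,l$. Then there are elements $q_1, \ldots, q_N \in \F_3$ such that
\begin{equation}\label{e:gram}
B\Big( \sum_i \alpha_i X_i, \sum_i \beta_i X_i \Big) = \sum_i q_i \alpha_i \beta_i \quad \textrm{whenever } \sum_i \alpha_i = \sum_i \beta_i = 0.
\end{equation}
For $o \in I \subseteq [N]$, the Gram determinant of the vectors $Y_{io}$, $i \in I \smallsetminus \{o\}$, equals
\[
D(I) = \sum_{i \in I} \prod_{j \in I \smallsetminus \{i\}} q_j.
\]
\end{lemma}
\begin{proof}
For distinct $i,j,k,l$, we have $B(Y_{ij}, Y_{ik}) - B(Y_{ij}, Y_{il}) = B(Y_{ij}, Y_{lk}) = 0$. Thus $q_i = B(Y_{ij}, Y_{ik})$ does not depend on $j$ and $k$. Also,
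\[
B(Y_{ij}, Y_{ij}) = B(Y_{ij}, Y_{ik}) + B(Y_{ji}, Y_{jk}) = q_i + q_j.
\]
The Gram matrix of the $Y_{io}$ is therefore the diagonal matrix with entries $q_i$, plus the matrix with all entries equal to $q_o$. Both statements follow.
\end{proof}


\section{Equivariant degrees}\label{s:topology}

We now attach a symmetric system to a continuous map $f: \Delta^{2d+2} \to \R^d$. Throughout this section $n = d+1$, so the vertex set of the simplex is $[2n+1]$.

We need one standard fact from equivariant obstruction theory (see \cite[Section~II.4]{tD}). Suppose that $\Z/3$ acts freely and simplicially on a triangulated, oriented $(2n-1)$-sphere $S$, and acts on the unit sphere $S^{2n-1} \subseteq \C^n$ by powers of $\omega$. Then any two equivariant maps $S \to S^{2n-1}$ have degrees that are congruent modulo $3$.

\begin{lemma}\label{l:generic}
There is a continuous map $f': \Delta^{2n} \to \R^d$ with $T(f') \le T(f)$, such that no three pairwise disjoint faces with at most $2n$ vertices in total have images with a common point.
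\end{lemma}
\begin{proof}
By compactness, a partition that is not a Tverberg partition of $f$ is not one for any map uniformly close to $f$. Take $f'$ close to $f$ and affine on the simplices of a fine subdivision. Three faces as in the statement have dimensions adding up to at most $2d-1$. Choose a simplex of the subdivision in each. For any three points in these simplices, equality of their images imposes $2d$ independent linear conditions on the images of the vertices. The three points depend on at most $2d-1$ parameters, so a generic choice of the images of the vertices avoids all such coincidences.
\end{proof}

\begin{proposition}\label{p:topology}
Every continuous map $f: \Delta^{2d+2} \to \R^d$ satisfies $T(f) \ge t(d+1)$.
\end{proposition}
\begin{proof}
We may assume that $f$ has the property in Lemma~\ref{l:generic}. Let $K$ be the join of $2n+1$ copies of the three-point set $\F_3$. It has one facet $\sigma_g$ for each $g \in \F_3^{2n+1}$, and we identify each facet with the oriented simplex $\Delta^{2n}$. Given a point $(\lambda_i)$ of $\sigma_g$ and $a \in \F_3$, put $s_a = \sum_{g_i = a} \lambda_i$. If $s_a > 0$, let $x_a \in \Delta^{2n}$ have coordinates $\lambda_i/s_a$ for $g_i = a$, and $0$ otherwise. Consider the usual test map (cf.~\cite{Sar, VZ})
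\[
\Phi: K \to \C^n, \qquad \Phi = \sum_{a \in \F_3} \omega^a s_a \cdot (1, f(x_a)),
\]
where terms with $s_a = 0$ are omitted. It is continuous, and it vanishes exactly when the three real vectors $s_a \cdot (1, f(x_a))$ are equal. Hence $\Phi$ has no zero on the boundary of a facet, and it has a zero in $\sigma_g$ only if the level sets of $g$ form a Tverberg partition.

Let $c(g) \in \Z$ be the degree of $\Phi/|\Phi|: \partial \sigma_g \to S^{2n-1}$. Adding $\one$ to $g$ multiplies $\Phi$ by $\omega$, and negating $g$ conjugates $\Phi$. Therefore
\begin{equation}\label{e:symmetry}
c(g + \one) = c(g), \qquad c(-g) = (-1)^n c(g).
\end{equation}
Let $Z$ be the set of $g$ with $g_1 = 0$ and $c(g) \not\equiv 0 \bmod 3$. Give it the weight function $c \bmod 3$, the functions $X_i(g) = g_i$, and the involution $\iota(g) = -g$. Each Tverberg partition arises from exactly two vectors with $g_1 = 0$, and these are exchanged by $\iota$. So $\iota$ has no fixed points on $Z$, and has at most $T(f)$ orbits. It remains to check the moments.

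Fix $n$ disjoint pairs $(i_l, j_l)$, let $o$ be the remaining index, and let $\kappa \in \F_3^n$. Let $h: \F_3 \to \{0, 1, -1\} \subseteq \Z$ be the obvious lift. In the join of the copies of $\F_3$ numbered $i_l$ and $j_l$, the edges $(a,b)$ with $a - b \ne \kappa_l$ form a hexagon. The signs $h(a - b - \kappa_l)$ orient it coherently, and $\Z/3$ rotates it freely. The join $S_\kappa \subseteq K$ of these $n$ hexagons is thus an oriented sphere, equivariantly homeomorphic to $S^{2n-1}$. It bounds the cone whose apex is the point $0$ in the copy of $\F_3$ numbered $o$. Adding up degrees over the facets of this cone gives
\begin{equation}\label{e:degree}
\sum_{g \,:\, g_o = 0} c(g) \prod_{l = 1}^n h(g_{i_l} - g_{j_l} - \kappa_l) = \pm \deg \big( \Phi/|\Phi|: S_\kappa \to S^{2n-1} \big),
\end{equation}
where the sign does not depend on $\kappa$.

The degree on the right is congruent modulo $3$ to the degree of an equivariant homeomorphism, so it is not divisible by $3$. Translating the copy numbered $i_l$ by $\kappa_l$, for each $l$, gives an orientation-preserving, equivariant isomorphism $S_0 \to S_\kappa$. Hence the residue of the degree is independent of $\kappa$. By \eqref{e:symmetry}, the condition $g_o = 0$ in \eqref{e:degree} may be replaced by $g_1 = 0$. We conclude that
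\[
\kappa \mapsto \sum_{z \in Z} c(z) \prod_{l = 1}^n \big( Y_{i_l j_l}(z) - \kappa_l \big)
\]
is a non-zero constant function on $\F_3^n$. This polynomial has degree at most one in each variable, so its constant term is non-zero and its other coefficients vanish. Up to sign, these coefficients are the moments of the proper subsets of our $n$ pairs. Since any set of disjoint pairs extends to $n$ disjoint pairs, the proof is complete.
\end{proof}

\begin{remark}
Corollary~\ref{c:recursion} gives $m(n) \ge (3/2)^n$. Together with Proposition~\ref{p:topology}, this is the bound of \cite{VZ} for three parts.
\end{remark}


\section{Systems of order three}\label{s:three}

This section treats order three. No symmetry is assumed, which is what allows the result to be combined with the first recursion in Corollary~\ref{c:recursion}.

\begin{theorem}\label{t:three}
A system of order three has at least eight elements.
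\end{theorem}
\begin{proof}
By Example~\ref{e:two} and Corollary~\ref{c:recursion}, we have $|Z| \ge 6$, and each level set of each $Y_{ij}$ has at most $|Z| - 4$ elements. If $|Z| = 6$, then each $Y_{ij}$ takes every value twice. The seven vectors $\omega^{X_i} \in \C^6$ are then pairwise orthogonal for the standard Hermitian form, which is impossible.

Suppose that $|Z| = 7$. Since $\sum_z c(z) = 0$, we may assume that $c = -1$ at exactly two points $z_1, z_2$. Let $B(U, U') = \sum_z c(z) U(z) U'(z)$, and let $q_1, \ldots, q_7$ be given by Lemma~\ref{l:gram}. We claim that for $i \ne j$,
\begin{equation}\label{e:equiv}
Y_{ij}(z_1) = Y_{ij}(z_2) \quad \Longleftrightarrow \quad q_i + q_j = 1.
\end{equation}
The moments with at most one factor vanish, so the three level sets of $Y_{ij}$ have the same total weight $w \in \F_3$. Thus $q_i + q_j = B(Y_{ij}, Y_{ij}) = -w$. Recall that each level set has at most three elements. If $z_1$ and $z_2$ lie in the same level set, then the other two have sizes that are congruent modulo $3$ and add up to $4$ or $5$. Both sizes are then $2$, and $w = -1$. If $z_1$ and $z_2$ lie in different level sets, then these contain the same number $k \le 2$ of points of weight $1$. The third has $5 - 2k \le 3$ elements, so $w = k - 1 \in \{0, 1\}$. This proves \eqref{e:equiv}.

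The left side of \eqref{e:equiv} is an equivalence relation on $[7]$ with at most three classes. The right side says that $q_i = q_j = -1$ or $\{q_i, q_j\} = \{0, 1\}$. Some class has at least three elements, and any such class must equal $\{ i \mid q_i = -1 \}$. If a second class has two elements, then every index with $q_i \ne -1$ belongs to it. Otherwise there are at most two further classes, each a singleton. In either case we may write $[7] = I \sqcup \{a, b\}$, with $q_i = -1$ for all five $i \in I$.

The form $B$ has discriminant $1$, the vector $\one$ is isotropic, and all $Y_{ij}$ lie in $\one^\perp$. So we may compute Gram determinants in $V = \one^\perp/\langle \one \rangle$, which has dimension $5$ and discriminant $-1$. It follows that
\[
D(I \cup \{a\}) = -1 - q_a \in \{0, -1\},
\]
so $q_a \in \{0, -1\}$, and likewise $q_b \in \{0, -1\}$. Six vectors in $V$ are dependent, so
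\[
D([7]) = -q_a - q_b - q_a q_b = 0.
\]
This forces $q_a = q_b = 0$. The five vectors $Y_{ia}$, $i \in I$, now give a basis of $V$, and by \eqref{e:gram} they are all orthogonal to $Y_{ab}$. Hence $Y_{ab}$ is constant, contradicting the bound on its level sets.
\end{proof}


\section{Symmetric systems of order four}\label{s:four}

Here we prove that $t(4) \ge 8$, and then collect our results. Suppose, for a contradiction, that there is a symmetric system of order four with at most seven orbits.

Let $\Pi \subseteq Z$ contain one point from each orbit, and regard the $X_i$ as vectors in $\F_3^\Pi$. We equip this space with the non-degenerate form
\[
B(U, U') = \sum_{\pi \in \Pi} c(\pi) U(\pi) U'(\pi).
\]
A moment with an even number of factors is twice the corresponding sum over $\Pi$. Hence $\sum_{\pi \in \Pi} c(\pi) = 0$, Lemma~\ref{l:gram} provides elements $q_1, \ldots, q_9$, and
\begin{equation}\label{e:quartic}
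B( Y_{i_1 j_1} Y_{i_2 j_2} Y_{i_3 j_3}, \, Y_{i_4 j_4} ) \ne 0
\end{equation}
for any four disjoint pairs.

For $i \ne j$, let $e_{ij}$ be the number of zeros of $Y_{ij}$ on $\Pi$. On $Z$, the function $Y_{ij}$ differs from $0$ at $2(|\Pi| - e_{ij})$ points, and from $1$ at $|\Pi| + e_{ij}$ points. Both numbers are at least $8$, by Lemma~\ref{l:contract} and Theorem~\ref{t:three}. That is,
\begin{equation}\label{e:zeros}
8 - |\Pi| \le e_{ij} \le |\Pi| - 4.
\end{equation}
In particular $|\Pi| \in \{6, 7\}$, and the nine vectors $X_i$ are distinct. We proceed through three lemmas.

\begin{lemma}\label{l:plane}
No six of the $X_i$ lie in an affine plane.
\end{lemma}
\begin{proof}
An affine plane over $\F_3$ has nine points and four directions. The three points other than the given six determine at most three directions. Each line in a remaining direction contains one of these three points, and hence two of the six. We obtain three disjoint pairs whose differences all equal the same vector $Y$, after ordering each pair suitably. If $Y'$ is the difference of a fourth disjoint pair, then $B(Y^3, Y') = B(Y, Y') = 0$, contrary to \eqref{e:quartic}.
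\end{proof}

\begin{lemma}\label{l:nonzero}
Every $q_i$ is non-zero.
\end{lemma}
\begin{proof}
Suppose that $O = \{ i \mid q_i = 0 \}$ contains an index $o$, and let $E$ be the span of the $Y_{io}$ with $i \in O$. By \eqref{e:gram}, the space $E$ is totally isotropic. It is orthogonal to the span of the $Y_{io}$ with $i \notin O$, which is non-degenerate of dimension $9 - |O|$. Therefore
\[
9 - |O| + 2 \dim E \le 7.
\]
For $|O| = 1, \ldots, 7$, the dimension of $E$ is at least $0, 1, 1, 2, 2, 3, 3$ respectively, where the last two values use Lemma~\ref{l:plane}. Each of these violates the inequality. So $|O| \ge 8$ and $\dim E = 3$.

After changing the sign of $c$ if necessary, the numbers of positive and negative weights on $\Pi$ are $(5,2)$, $(6,0)$ or $(3,3)$. Choose two points of $\Pi$, both of negative weight if there are any, and let $v \in E$ be a non-zero vector vanishing at both. Since $B(v,v) = 0$, the support of $v$ has two or three elements. The restriction of $E$ to this support is orthogonal to $v$, so it has dimension at most two. Hence there is a non-zero $v' \in E$ whose support is disjoint from that of $v$. The plane $E' = \langle v, v' \rangle$ then contains the product of any three of its elements.

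Eight of the points $X_i$ with $i \in O$ lie in at most three cosets of $E'$. We can therefore split them into four pairs, three of which have their difference in $E'$. For these pairs, both arguments in \eqref{e:quartic} lie in the totally isotropic space $E$, a contradiction.
\end{proof}

Let $P = \{ i \mid q_i = 1 \}$ and $M = \{ i \mid q_i = -1 \}$. Each $\pi \in \Pi$ divides $[9]$ into three \define{blocks}, the level sets of $i \mapsto X_i(\pi)$. We call $\pi$ positive or negative according to its weight.

\begin{lemma}\label{l:frame}
We have $|\Pi| = 7$ and $\sum_i q_i = 0$. For distinct $\pi, \pi' \in \Pi$,
\begin{equation}\label{e:frame}
\sum_i q_i X_i(\pi) = 0, \qquad \sum_i q_i X_i(\pi) X_i(\pi') = 0,
\end{equation}
and the sum of the $q_i$ over each block of $\pi$ is $-c(\pi)$. If the sign of $c$ is chosen so that exactly two points of $\Pi$ are negative, then $|M| = 3$ or $|M| = 9$.
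\end{lemma}
\begin{proof}
Give $\F_3^9$ the non-degenerate form $\sum q_i \alpha_i \beta_i$, and let $u = (q_1, \ldots, q_9)$. Then $u^\perp$ is the space of vectors with coordinate sum zero. By \eqref{e:gram}, the map
\[
\varphi: u^\perp \to \F_3^\Pi, \qquad \varphi(\alpha) = \sum_i \alpha_i X_i
\]
preserves the forms. The form on $u^\perp$ has rank $7$ if $u$ is isotropic, and rank $8$ otherwise. So $u$ is isotropic, $|\Pi| = 7$, and $\varphi$ induces an isometry from $u^\perp/\langle u \rangle$ onto $\F_3^\Pi$. This gives $\sum q_i = 0$ and the first equation in \eqref{e:frame}.

The vector $\alpha^\pi = (q_i X_i(\pi))_i$ lies in $u^\perp$, and its pairing with any $\alpha \in u^\perp$ is $\varphi(\alpha)(\pi)$. Hence $\varphi(\alpha^\pi)$ is $c(\pi)$ times the indicator function of $\pi$. Evaluating at $\pi'$ gives the second equation in \eqref{e:frame}, and evaluating at $\pi$ gives $\sum q_i X_i(\pi)^2 = c(\pi)$. The three block sums are equal, because $\sum q_i = \sum q_i X_i(\pi) = 0$. Twice their common value is $c(\pi)$, as required.

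Finally, if two points are negative then $B$ has discriminant $1$, so $\prod q_i = -1$. Thus $|M|$ is odd, and it is divisible by $3$ since $\sum q_i = 0$.
\end{proof}

From now on, five points of $\Pi$ are positive and two points $\pi_1, \pi_2$ are negative. For $i \ne j$, let $a_{ij}$ and $b_{ij}$ be the numbers of positive and negative points, respectively, for which $i$ and $j$ lie in the same block. By \eqref{e:zeros} we have $1 \le a_{ij} + b_{ij} \le 3$. Also
\[
a_{ij} - b_{ij} \equiv -B(Y_{ij}, Y_{ij}) = -(q_i + q_j) \mod 3.
\]
These two conditions determine $a_{ij}$ from $b_{ij}$:
\begin{equation}\label{e:table}
\begin{array}{l|ccc}
 & b_{ij} = 0 & b_{ij} = 1 & b_{ij} = 2 \\ \hline
i, j \in P & 1 & 2 & 0 \\
i \in P, \ j \in M & 3 & 1 & \textrm{impossible} \\
i, j \in M & 2 & 0 & 1
\end{array}
\end{equation}
Let $n_P$ and $n_M$ be the numbers of pairs with $b_{ij} = 2$ inside $P$ and inside $M$, respectively.

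\medskip
\define{Case 1:} $|M| = 9$.

By Lemma~\ref{l:frame}, the block sizes of $\pi$ are congruent to $c(\pi)$ modulo $3$. They are $(5,2,2)$ if $\pi$ is negative, and $(4,4,1)$ or $(7,1,1)$ if $\pi$ is positive. Hence $\sum_{i<j} b_{ij} = 24$ and $\sum_{i<j} a_{ij} \ge 60$. The first equation shows that $12 + n_M$ of the $36$ pairs have $b_{ij} = 0$. By \eqref{e:table}, we get $\sum_{i<j} a_{ij} = 24 + 3n_M$, so $n_M \ge 12$. Thus $\pi_1$ and $\pi_2$ have the same blocks. Then $Y_{ij}(\pi_1) = \pm Y_{ij}(\pi_2)$ for all $i,j$, with a fixed sign. This contradicts the surjectivity of the map $\varphi$ in the proof of Lemma~\ref{l:frame}.

\medskip
\define{Case 2:} $|M| = 3$.

Regard each $q_i$ as the integer $\pm 1$. The block sums $w_0, w_1, w_2$ of a positive point are congruent to $2$ modulo $3$ and add up to $3$, so $\sum w_k^2 \ge 9$. The sum of $q_i q_j$ over the pairs in a common block is $(\sum w_k^2 - 9)/2 \ge 0$. Adding over the five positive points gives
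\begin{equation}\label{e:positive}
\sum_{i < j} q_i q_j a_{ij} \ge 0.
\end{equation}
Say that a block has type $(p,m)$ if it contains $p$ elements of $P$ and $m$ elements of $M$, and put
\[
\nu(\pi) = \sum_{\textrm{blocks of } \pi} \left( \binom{p}{2} + 2pm - 2\binom{m}{2} \right).
\]
Let $\delta_{ij}$ be $1$ if $b_{ij} = 2$, and $0$ otherwise. The three rows of \eqref{e:table} say that $a_{ij}$ equals $1 + b_{ij} - 3\delta_{ij}$, $3 - 2b_{ij}$ and $2 - 2b_{ij} + 3\delta_{ij}$, and they account for $15$, $18$ and $3$ pairs respectively. So \eqref{e:positive} becomes
\begin{equation}\label{e:key}
\nu(\pi_1) + \nu(\pi_2) \ge 33 + 3n_P - 3n_M.
\end{equation}
Each block of a negative point has $p - m \equiv 1 \bmod 3$. This leaves six shapes:
\[
\begin{array}{c|l|c}
\textrm{shape} & \textrm{block types} & \nu \\ \hline
\mathrm{I} & (2,1), \ (2,1), \ (2,1) & 15 \\
\mathrm{II} & (0,2), \ (2,1), \ (4,0) & 9 \\
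\mathrm{III} & (0,2), \ (5,1), \ (1,0) & 18 \\
\mathrm{IV} & (3,2), \ (2,1), \ (1,0) & 18 \\
\mathrm{V} & (1,3), \ (4,0), \ (1,0) & 6 \\
\mathrm{VI} & (4,3), \ (1,0), \ (1,0) & 24
\end{array}
\]
We exclude them in turn, using the symmetry between $\pi_1$ and $\pi_2$. By \eqref{e:table}, an element of $P$ and an element of $M$ never share a block of both $\pi_1$ and $\pi_2$.

If $\pi_1$ has shape VI, then the four elements of $P$ in its large block lie in blocks of $\pi_2$ that are disjoint from $M$. So either $\pi_2$ has shape II, with $n_P \ge 6$ and $n_M = 1$, or it has shape V, with $n_P \ge 3$ and $n_M = 3$. Both contradict \eqref{e:key}.

If $\pi_1$ has shape III, then the five elements of $P$ in its large block lie in at most two blocks of $\pi_2$. Hence $n_P \ge 4$, while $n_M \le 1$. The right side of \eqref{e:key} is at least $42$, and the left side is at most $36$.

If both points have shape V, then \eqref{e:key} would give $12 \ge 24$. In all other remaining cases $n_M \le 1$, so $\nu(\pi_1) + \nu(\pi_2) \ge 30$, and shapes II and V do not occur. If both points have shape I, then $n_M = 0$, and \eqref{e:key} fails again.

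We may now assume that $\pi_1$ has shape IV, and that $\pi_2$ has shape I or IV. Let $A_1$ be the block of $\pi_1$ of type $(3,2)$. If $\pi_2$ separated the two elements of $A_1 \cap M$, then its third block would contain all three elements of $A_1 \cap P$. Neither shape allows this. So $\pi_2$ has shape IV, and its block $A_2$ of type $(3,2)$ meets $A_1$ exactly in $A_1 \cap M$. Then $A_1 \cup A_2$ omits a single index. Let $x_k$ be the value of $X_i(\pi_k)$ for $i \in A_k$. The sum
\[
\sum_i q_i \big( X_i(\pi_1) - x_1 \big) \big( X_i(\pi_2) - x_2 \big) \in \F_3
\]
has exactly one non-zero term, but it vanishes by Lemma~\ref{l:frame}.

\medskip
Both cases lead to a contradiction, and we have established the following.

\begin{theorem}\label{t:four}
A symmetric system of order four has at least eight orbits.
\end{theorem}

\begin{theorem}\label{t:main}
Let $d \ge 2$, and let $f: \Delta^{2d+2} \to \R^d$ be continuous.
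\begin{enumerate}
\item If $d = 2$ or $d = 3$, then $T(f) \ge 2^d$, and this is best possible.
\item For every $d \ge 2$, we have $T(f) \ge 4(3/2)^{d-2}$.
\item For $d = 4, 5, 6, 7, 8$, the number $T(f)$ is at least $11, 16, 23, 33, 48$ respectively.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{p:topology}, $T(f) \ge t(d+1)$. Theorem~\ref{t:three} and Corollary~\ref{c:recursion} give
\[
2t(d+1) \ge m(d+1) \ge 8(3/2)^{d-2},
\]
which proves (2) and the bound for $d = 2$. The bound for $d = 3$ is Theorem~\ref{t:four}. For $n = 5, \ldots, 9$, Corollary~\ref{c:recursion} bounds $t(n)/t(n-1)$ from below by
\[
\frac{55}{40}, \quad \frac{78}{56}, \quad \frac{105}{75}, \quad \frac{136}{96}, \quad \frac{171}{120}.
\]
Starting from $t(4) \ge 8$ and rounding up at each step, we obtain (3).

For sharpness, we recall Sierksma's example. Let $f$ be the affine map that sends two vertices to each vertex of a $d$-simplex in $\R^d$, and the last vertex to its barycenter. Let $x$ be a common point for a Tverberg partition. If $x$ were not the barycenter, then the part containing the last vertex would use some vertex $v$ of the $d$-simplex with positive coefficient. The barycentric coordinate of $x$ at $v$ would be positive, so all three parts would contain a preimage of $v$, which is impossible. Hence $x$ is the barycenter, and each of the other two parts contains one preimage of every vertex. This gives exactly $2^d$ partitions.
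\end{proof}


\section{The limit of the moment conditions}\label{s:limit}

We finish by showing that $t(5) \le 15$. Thus Proposition~\ref{p:topology} cannot yield the conjectured bound $16$ in dimension four.

\begin{example}\label{e:hamming}
Use the nine indices $\F_2^3 \cup \{\infty\}$. Let $Z$ consist of the $14$ non-constant affine functions $a: \F_2^3 \to \F_2$, together with one more point $*$, and let $c = 1$. Put $X_i(a) = (-1)^{a(i)}$ and $X_i(*) = 0$ for $i \in \F_2^3$, and put $X_\infty = 0$. We claim that this is a system of order four.

The moment with no factors is $15 = 0$. In a moment with $k \ge 1$ factors, the point $*$ contributes nothing, and the two constant functions would contribute zero in total. So we may sum over all $16$ affine functions. For $I \subseteq \F_2^3$ with $1 \le |I| \le 4$, the sum of $\prod_{i \in I} X_i$ over these functions is $16 = 1$ if $I$ is an affine plane, and is $0$ otherwise. Hence the moments with $1 \le k \le 3$ vanish.

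Now split $\F_2^3$ into four pairs $\{p_l, p_l + v_l\}$. The corresponding moment is the sum of $(-1)^{\epsilon_1 + \cdots + \epsilon_4}$ over the solutions $\epsilon \in \F_2^4$ of $\sum_l (p_l + \epsilon_l v_l) = 0$. The $v_l$ are non-zero and add up to zero, so every linear relation among them has an even number of terms. It follows that all solutions have the same sign. It also follows that some linear functional equals $1$ on every $v_l$, and its kernel provides a solution. The moment is therefore a power of $2$ up to sign, and is non-zero in $\F_3$.

If instead $\infty$ is paired with $p_1$ and the index $p_1 + v_1$ is omitted, then only the solutions with $\epsilon_1 = 0$ are counted. These are half of all the solutions, since $(1,1,1,1)$ is a relation. So this moment is non-zero as well.
\end{example}

\begin{proposition}
We have $m(4) \le 15$ and $t(5) \le 15$.
\end{proposition}
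\begin{proof}
The first bound is Example~\ref{e:hamming}. For the second, give $Z \times \{\pm 1\}$ the weight function $(z, \epsilon) \mapsto \epsilon$. Keep the nine functions $X_i$, and add two more, equal to $\epsilon$ and $-\epsilon$.

Consider a moment with $k$ factors. If it involves neither new index, then $k \le 4$, and it vanishes on summing over $\epsilon$. Otherwise, the factors involving the new indices multiply, up to sign, to one of
\[
2\epsilon, \qquad \pm \epsilon - X_i, \qquad (\epsilon - X_i)(-\epsilon - X_j).
\]
Multiplying by $\epsilon$ and summing over $\epsilon$ leaves $\pm 1$, $\pm 1$ and $\pm Y_{ij}$ respectively. Up to sign, the moment is then a moment of $Z$ with $k-1$ factors. So we have a system of order five. It is symmetric under the involution $(a, \epsilon) \mapsto (a + 1, -\epsilon)$, $(*, \epsilon) \mapsto (*, -\epsilon)$, which has $15$ orbits.
\end{proof}

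\begin{remark}
We do not claim that this system comes from a continuous map. The integers $c(g)$ in the proof of Proposition~\ref{p:topology} also add up to zero over every integral $2n$-cycle of $K$, and Definition~\ref{d:system} does not record all the consequences of this.
\end{remark}

\begin{question}
Is there a constant $\gamma > 3/2$ such that $m(n) \ge \gamma^n$ for all $n$?
\end{question}

\begin{thebibliography}{10}

\bibitem{Asy}
\emph{Asymptotically sharp bounds for the number of {T}verberg partitions}, arXiv:2612.22686.

\bibitem{BSS}
Imre B\'ar\'any, Senya Shlosman, and Andr\'as Sz\H{u}cs, \emph{On a topological generalization of a theorem of {T}verberg}, J. London Math. Soc. (2) \textbf{23} (1981), 158--164.

\bibitem{BB}
Matija Blagojevi\'c and Pavle Blagojevi\'c, \emph{The number of {T}verberg partitions beyond prime powers}, arXiv:2610.32086.

\bibitem{HelPrime}
Stephan Hell, \emph{On the number of {T}verberg partitions in the prime power case}, European J. Combin. \textbf{28} (2007), 347--355.

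\bibitem{HelBirch}
Stephan Hell, \emph{On the number of {B}irch partitions}, Discrete Comput. Geom. \textbf{40} (2008), 586--594.

\bibitem{HelConstraints}
Stephan Hell, \emph{Tverberg's theorem with constraints}, J. Combin. Theory Ser. A \textbf{115} (2008), 1402--1416.

\bibitem{Na}
Sungsoo Na, \emph{Sierksma's conjecture for nine points in $\R^3$}, preprint, Zenodo, 2026.

\bibitem{Sar}
Karanbir Sarkaria, \emph{Tverberg's theorem via number fields}, Israel J. Math. \textbf{79} (1992), 317--320.

\bibitem{SZ}
Torsten Sch\"oneborn and G\"unter Ziegler, \emph{The topological {T}verberg theorem and winding numbers}, J. Combin. Theory Ser. A \textbf{112} (2005), 82--104.

\bibitem{Sie}
Gerard Sierksma, \emph{Convexity without linearity; the {D}utch cheese problem}, mimeographed notes, University of Groningen, 1979.

\bibitem{Sob}
Pablo Sober\'on, \emph{An elementary proof of {S}ierksma's conjecture for seven points in the plane}, arXiv:2604.18485.

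\bibitem{tD}
Tammo tom Dieck, \emph{Transformation groups}, de Gruyter Studies in Mathematics, vol.~8, Walter de Gruyter, Berlin, 1987.

\bibitem{Tve}
Helge Tverberg, \emph{A generalization of {R}adon's theorem}, J. London Math. Soc. \textbf{41} (1966), 123--128.

\bibitem{VZ}
Aleksandar Vu\'ci\'c and Rade \v{Z}ivaljevi\'c, \emph{Note on a conjecture of {S}ierksma}, Discrete Comput. Geom. \textbf{9} (1993), 339--349.

\end{thebibliography}

\end{document}
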